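# A short proof of the adjacency quantization in the equation modelling the Josephson effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $\dot x=\nu\sin x+a+s\sin t$ on the two-torus is a model of the Josephson effect. Each of its Arnold tongues in the $(a,s)$-plane is a chain of domains joined at points of zero width. Those of these points with $s\ne0$ are called adjacencies. Using the theory of Stokes matrices, Glutsyuk, Kleptsyn, Filimonov and Schurov proved that the abscissa $a$ of an adjacency is an integer between $0$ and the rotation number, and that it equals the rotation number if $|\nu|\le1$. Bibilo and Glutsyuk later removed the restriction on $\nu$ by means of isomonodromic deformations and slow-fast analysis. We give a short self-contained proof that the abscissa equals the rotation number for every $\nu\ne0$. It uses only Fourier series, the signs of two derivatives and the mean value property of holomorphic functions.

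## 1. Introduction

### 1.1. Main results

Fix a real number $\nu\neq0$ and consider the equations
$$\dot x=\nu\sin x+a+s\sin t,\qquad a,s\in\mathbb R, \tag{1.1}$$
on the torus $\mathbb R^2/2\pi\mathbb Z^2$. They describe an overdamped Josephson junction driven by a harmonic current. The *rotation number* of (1.1) is
$$\rho(a,s)=\lim_{t\to+\infty}\frac{x(t)}t,$$
where $x(t)$ is any real-valued solution. The parameter $a$ is called the *abscissa*.

**Definition 1.1.** A level set $\{\rho(a,s)=r\}$ with non-empty interior is called the *$r$-th Arnold tongue*.

The shape of the tongues is well understood:

- they occur only for $r\in\mathbb Z$ [3, 8];
- each tongue is the region between the graphs of two analytic functions $a=g_r^\pm(s)$, see [10];
- the two graphs meet infinitely often, and so cut the tongue into a chain of domains [10].

Neighboring domains of the chain touch where the tongue has zero width. Accordingly, an *adjacency* (or *constriction*) of the $r$-th tongue, $r\in\mathbb Z$, is a point $(a,s)$ with $s\ne0$ that is the only point of the tongue on its horizontal line.

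Glutsyuk, Kleptsyn, Filimonov and Schurov obtained the following result.

**Theorem 1.2** ([7, Theorem 1.2]). *Let $\nu\neq0$, and let $(a,s)$ be an adjacency of the $r$-th tongue. Then*

1. *$a$ is an integer;*
2. *$a$ has the same sign as $r$, and $|a|\le|r|$;*
3. *$r=0$ if and only if $a=0$;*
4. *$a=r$ if $|\nu|\le1$.*

They also stated, as "Experimental fact A", that $a=r$ for every $\nu\ne0$. After partial results in [6], this was proved by Bibilo and Glutsyuk [1, Theorem 1.4]. We give a direct proof of this stronger statement.

**Theorem 1.3.** *Let $\nu\ne0$. Every adjacency $(a,s)$ of the $r$-th tongue satisfies $a=r$. In addition, $|s|>|a|+|\nu|$.*

All four assertions of Theorem 1.2 are immediate from the equality $a=r$.

**Remark 1.4.** The proof in [7] rests on the analytic classification of irregular singular points by Stokes matrices. It continues with one argument for $|\nu|\le1$ and a three-case analysis for general $\nu$. The proof in [1] starts from the results of [7]. It deforms an adjacency to arbitrarily large $|\nu|$ with the help of isomonodromic deformations and the Painlevé 3 equation, and concludes by slow-fast methods. It also establishes the so-called positivity of adjacencies, which we do not treat. None of these tools or results is used below.

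### 1.2. Idea of the proof and plan of the paper

In Section 2 we reprove two known facts. First, the period map at an adjacency is the identity [7, Proposition 2.2]. Second, (1.1) is the projectivization of a linear system on a vector $(u,v)$ in the variable $\tau=e^{it}$, see [3, 5, 8]. At an adjacency this system has scalar monodromy.

In Subsection 3.1 we expand its solutions in Fourier series. We find a solution that is holomorphic in the unit disk and has $u(0)=0$. Its existence is known from the Stokes theory, see [7] and [4], and recurrences for the coefficients of such solutions were studied in [4, 2]. We obtain it by a version of Ince's classical argument against the coexistence of two periodic Mathieu functions [9]. Looking at the largest coefficient, as in Gershgorin's theorem, then gives $|s|>|a|+|\nu|$.

Subsection 3.2 contains the main new step: this inequality forces $|u|<|v|$ on the whole closed disk. Up to a change of coordinates, this is the condition $(*)$ that was conjectured in [7, Subsection 3.4 of the arXiv version] and shown there to be equivalent to Experimental fact A.

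In Subsection 3.3 one integration gives $a=r$. It replaces the argument principle computation of [7].

## 2. Preliminaries

### 2.1. Rotation number and adjacencies

**Proposition 2.1.** *At an adjacency of the $r$-th tongue, every solution of (1.1) satisfies*
$$x(t+2\pi)=x(t)+2\pi r. \tag{2.1}$$

**Proof.** Fix $s$. For the solution with $x(0)=y$ put $d_a(y)=x(2\pi)-y-2\pi r$. This function is continuous in $(a,y)$, $2\pi$-periodic in $y$ and strictly increasing in $a$. If $d_a$ has a zero, then $\rho(a,s)=r$. Otherwise $d_a$ has constant sign and is bounded away from zero, so $\rho(a,s)\neq r$.

Let $(a,s)$ be an adjacency, and let $d_a(y_0)=0$. If $d_a(y_1)>0$ for some $y_1$, then $d_{a'}(y_0)<0<d_{a'}(y_1)$ for all $a'<a$ close to $a$. Then $\rho(a',s)=r$ for these $a'$, and the tongue has positive width, a contradiction. The case $d_a(y_1)<0$ is excluded in the same way, with $a'>a$. Thus $d_a\equiv0$, which gives (2.1). $\square$

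From now on $(a,s)$ is an adjacency of the $r$-th tongue. The substitution $x\mapsto-x$ changes the signs of $a$, $s$ and $r$. The substitutions $x\mapsto x+\pi$ and $t\mapsto t+\pi$ change the signs of $\nu$ and of $s$, respectively. All three preserve (2.1) and the conclusions of Theorem 1.3. We may therefore assume that
$$a\ge0,\qquad s>0,\qquad \nu>0.$$

### 2.2. Reduction to a linear system

Put $\theta(t)=x(t+\frac\pi2)+\frac\pi2$. Then (1.1) and (2.1) become
$$\dot\theta=a+s\cos t-\nu\cos\theta,\qquad \theta(t+2\pi)=\theta(t)+2\pi r. \tag{2.2}$$
Set
$$c=\frac\nu2,\qquad \tau=e^{it},\qquad f=a+\frac s2\left(\tau+\frac1\tau\right)=a+s\cos t .$$
The function $p=e^{-i\theta}$ is $2\pi$-periodic and solves the Riccati equation
$$\dot p=i\left(c(1+p^2)-fp\right). \tag{2.3}$$
This is also the equation satisfied by the ratio $u/v$ for a solution of the linear system
$$\dot u=i(cv-fu),\qquad \dot v=-icu. \tag{2.4}$$

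**Proposition 2.2.** *There is $b\in\mathbb C$ such that every solution of (2.4) is multiplied by $e^{2\pi ib}$ when $t$ increases by $2\pi$.*

**Proof.** For a solution $\theta$ of (2.2), the functions $v=\exp(-ic\int_0^tp\,dt)$ and $u=pv$ solve (2.4). Since $p(2\pi)=p(0)$, the vector $(p(0),1)$ is an eigenvector of the monodromy matrix of (2.4). Here $p(0)$ is an arbitrary point of the unit circle. A $2\times2$ matrix with three pairwise non-proportional eigenvectors is scalar, and the scalar is non-zero because the monodromy is invertible. $\square$

## 3. Rotation number and monodromy: proof of Theorem 1.3

### 3.1. A solution holomorphic in the disk

**Lemma 3.1.** *System (2.4) has a solution of the form*
$$u=\sum_{k\ge1}u_k\tau^k,\qquad v=\sum_{k\ge0}v_k\tau^k,\qquad v_0\neq0,$$
*whose coefficients decay faster than any power of $k$. Moreover, $s>a+\nu$.*

**Proof.** By Proposition 2.2, every solution is $e^{ibt}$ times a smooth $2\pi$-periodic vector function. Hence it has an expansion
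$$(u,v)=\sum_{k\in b+\mathbb Z}(u_k,v_k)e^{ikt}$$
with rapidly decaying coefficients. In these terms (2.4) reads
$$\frac s2(u_{k-1}+u_{k+1})=cv_k-(k+a)u_k,\qquad kv_k=-cu_k. \tag{3.1}$$
For $k\ne0$ it follows that
$$\frac s2(u_{k-1}+u_{k+1})=-\Big(k+a+\frac{c^2}k\Big)u_k,\qquad v_k=-\frac ck\,u_k. \tag{3.2}$$

Take a basis $(u,v)$, $(\tilde u,\tilde v)$ of solutions and put $W_k=u_k\tilde u_{k+1}-\tilde u_ku_{k+1}$. The two relations (3.1), applied in turn, give for every $k$
$$\frac s2(W_k-W_{k-1})=c(u_k\tilde v_k-\tilde u_kv_k)=-kv_k\tilde v_k+k\tilde v_kv_k=0 .$$
As $W_k\to0$ at infinity, all the determinants $W_k$ vanish. So for each $m\in b+\mathbb Z$ there is a non-zero solution with $u_{m-1}=u_m=0$.

If $b\notin\mathbb Z$, then (3.2) holds for all $k\in b+\mathbb Z$ and forces this solution to vanish. Hence $b\in\mathbb Z$, and we may take $m=0$. Relations (3.2) with $k=-1,-2,\dots$ show that $u_k=v_k=0$ for all $k<0$. Relation (3.1) with $k=0$ gives $su_1=\nu v_0$. If $v_0$ were zero, we would have $u_0=u_1=0$, and (3.2) would make the whole solution vanish. Thus $v_0\ne0$ and $u_1\neq0$.

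Finally, let $k\ge1$ be the smallest index at which $|u_k|$ is maximal. Then $|u_{k-1}|<|u_k|$ and $|u_{k+1}|\le|u_k|$, so (3.2) yields
$$s>k+a+\frac{c^2}k\ge a+2c=a+\nu.\qquad\square$$

### 3.2. The ratio $u/v$ maps the closed disk into the open disk

The series of Lemma 3.1 define functions $u(\tau)$, $v(\tau)$ that are holomorphic for $|\tau|<1$ and smooth for $|\tau|\le1$. By (3.1) they satisfy
$$\tau u'=cv-f(\tau)u,\qquad \tau v'=-cu\qquad (0<|\tau|\le1), \tag{3.3}$$
where $f(\tau)=a+\frac s2(\tau+\tau^{-1})$. Being a non-zero solution of this linear system, the vector $(u,v)$ does not vanish at any point with $0<|\tau|\le1$.

**Lemma 3.2.** *One has $|u(\tau)|<|v(\tau)|$ whenever $|\tau|\le1$.*

**Proof.** Put $Q=|v|^2-|u|^2$ and write $\tau=Re^{it}$. On holomorphic functions, $R\,\partial_R$ acts as $\tau\frac d{d\tau}$ and $\partial_t$ acts as $i\tau\frac d{d\tau}$. By (3.3),
$$\bar v\,\tau v'-\bar u\,\tau u'=f|u|^2-\nu\operatorname{Re}(u\bar v).$$
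Taking real and imaginary parts, we get
$$R\,\partial_RQ=2|u|^2\operatorname{Re}f-2\nu\operatorname{Re}(u\bar v), \tag{3.4}$$
$$\partial_tQ=-2|u|^2\operatorname{Im}f=s\left(R^{-1}-R\right)|u|^2\sin t. \tag{3.5}$$

We first show that $Q>0$ on the real segment $[0,1]$. We have $Q(0)=|v_0|^2>0$. Suppose that $Q$ has a first zero $R\in(0,1]$. At this point $\partial_RQ\le0$ and $|u|=|v|\ne0$. But $f(R)\ge a+s>\nu$ by Lemma 3.1, so (3.4) gives
$$R\,\partial_RQ\ge2\left(f(R)-\nu\right)|u|^2>0,$$
a contradiction.

Now fix $R\in(0,1]$. By (3.5), the function $t\mapsto Q(Re^{it})$ is non-increasing on $[-\pi,0]$ and non-decreasing on $[0,\pi]$. Hence $Q(Re^{it})\ge Q(R)>0$ for all $t$. $\square$

### 3.3. End of the proof

By Lemma 3.2, the function $\psi=u/v$ is holomorphic in the unit disk and smooth on its closure, with $|\psi|<1$ and $\psi(0)=0$. On the unit circle it solves (2.3).

Let $\theta$ be a solution of (2.2) and $p=e^{-i\theta}$. The function $w(t)=1-\psi(e^{it})/p(t)$ is $2\pi$-periodic and has positive real part, so the principal branch of $\log w$ is $2\pi$-periodic too. Since $p$ and $\psi$ both solve (2.3),
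$$\frac d{dt}\log w=\frac{\dot p-\dot\psi}{p-\psi}-\frac{\dot p}p=i\big(c(p+\psi)-f\big)-i\big(c(p+p^{-1})-f\big)=ic\,\big(\psi-e^{i\theta}\big).$$
Integrating over a period and using the mean value property, we obtain
$$\int_0^{2\pi}e^{i\theta(t)}\,dt=\int_0^{2\pi}\psi(e^{it})\,dt=2\pi\psi(0)=0 .$$
In particular $\cos\theta$ has zero mean, and (2.2) gives
$$2\pi r=\int_0^{2\pi}(a+s\cos t-\nu\cos\theta)\,dt=2\pi a .$$
Thus $a=r$. The inequality $|s|>|a|+|\nu|$ is contained in Lemma 3.1. This proves Theorem 1.3, and with it Theorem 1.2. $\square$
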